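\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}

\begin{document}
\title[Linear operators with invariant subspaces]
{Linear operators with invariant subspaces:\\
a short proof of Turbiner's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Turbiner's theorem says that a differential operator preserving a
finite-dimensional irreducible module of a Lie algebra of first-order
operators is a polynomial in the generators, up to an operator
annihilating the module. The theorem is equivalent to Burnside's theorem
on matrix algebras. A self-contained proof is given which repeats one
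step: if $q=bp$, then a suitable polynomial in $b$ makes the vectors $p$
and $q$ proportional without annihilating $p$. No element of minimal
rank, induction on dimension, dual representation or Schur lemma is
needed. Over the real numbers irreducibility has to be understood as
absolute irreducibility, and this condition is shown to be necessary for
spaces of polynomials.
\end{abstract}
\maketitle

In 1929 S.~Bochner \cite{Bo} determined the second-order differential
operators that have a polynomial eigenfunction of every degree.
A.~Turbiner \cite{T} studied the wider class of operators $T$ that
preserve one finite-dimensional space of functions $\cP$. His Main
Theorem \cite[Section 5]{T} asserts that if a Lie algebra $g$ of
first-order differential operators acts irreducibly in $\cP$, then every
linear differential operator preserving $\cP$ has the form
\begin{equation}\label{dec}
T=Q+B,\qquad Q\ \text{a polynomial in the generators of } g,
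\qquad B\cP=0 .
\end{equation}
Here and below polynomials may have a constant term.

\begin{definition}
A nonzero space $\cP$ preserved by a family of linear operators is
\emph{irreducible} if $0$ and $\cP$ are its only invariant subspaces. A
real space $\cP$ is \emph{absolutely irreducible} if the complex space
$\cP+i\cP$ is irreducible.
\end{definition}

In \cite{T,T3} the decomposition \eqref{dec} is obtained by quoting
Burnside's theorem \cite{Bu}. All the difficulty lies in that theorem,
and in fact the two statements are equivalent (Comment 4). A new proof
must therefore be compared with the proofs of Burnside's theorem. The
simplest ones known to us are those of Halperin and Rosenthal \cite{HR}
and of Lomonosov and Rosenthal \cite{LR} (see also \cite{RR,Lam,Y}). Both
have two stages: one finds a matrix of rank one in the algebra, and then
produces all the other matrices from it. The proof below has one stage.
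It starts from a linear equation satisfied by the algebra and simplifies
it until it reads $1=0$. A closer comparison, with the origin of each
ingredient, is given in the concluding remarks.

Section 1 contains this argument. Section 2 applies it to the particular
real spaces of polynomials considered in \cite{T}. The Main Theorem is
stated in Section 3; its proof uses Lemma \ref{key} and nothing from
Section 2.

\section{Operators in a finite-dimensional space}

We write $(v)_i$ for the $i$th coordinate of a vector $v\in\C^N$.

\begin{lemma}\label{key}
Let $K$ be $\C$ or $\R$, and let $\cA$ be an algebra of $N\times N$
matrices over $K$ that contains the unit matrix. If $\cA$ acts
irreducibly in $\C^N$, then $\cA$ contains every $N\times N$ matrix
over $K$.
\end{lemma}

\begin{proof}
Let $K=\C$. For $p\ne0$ the subspace $\cA p$ is invariant and nonzero,
so $\cA p=\C^N$.

Suppose that the lemma fails. Then the entries of the matrices
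$a\in\cA$ satisfy a nontrivial linear equation. Collecting its terms by
rows, we write it as
\begin{equation}\label{rel}
(ap_1)_1+(ap_2)_2+\dots+(ap_N)_N=0\qquad\text{for all } a\in\cA ,
\end{equation}
with fixed vectors $p_i\in\C^N$ and, say, $p_1\neq0$. For any $c\in\cA$
we may replace all the $p_i$ by $cp_i$, because $ac\in\cA$.

Choose $b\in\cA$ with $bp_1=p_2$. The nonzero $b$-invariant space
$\C[b]p_1$ contains an eigenvector $cp_1\neq0$ of $b$, where $c$ is a
polynomial in $b$. If $\lambda$ is its eigenvalue, then
\begin{equation}\label{step}
cp_2=cb\,p_1=b\,cp_1=\lambda\,cp_1 .
\end{equation}
So after the replacement $p_1$ is still nonzero and $p_2$ is a multiple
of it. Do the same for $p_3,\dots,p_N$ in turn. Multiples of $p_1$ remain
multiples of $p_1$ under every replacement, so in the end all the $p_i$
are multiples of $p_1\ne0$. Now choose $a\in\cA$ with
$ap_1=(1,0,\dots,0)$. Equation \eqref{rel} becomes $1=0$, a
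contradiction.

For $K=\R$, apply the complex case to $\cA+i\cA$ and take real parts.
\end{proof}

\noindent\emph{Comment 1.} The matrix $c$ is explicit. Take the monic
polynomial $m$ of least degree with $m(b)p_1=0$, write
$m(t)=(t-\lambda)f(t)$, and put $c=f(b)$. The existence of the root
$\lambda$ is the only special property of $\C$ that is used. The argument
thus works over any field that contains the eigenvalues of all the
matrices of $\cA$. For algebras with unit, this recovers the extension of
Burnside's theorem in \cite[Theorem 2.1]{Y}.

\section{Operators in spaces of polynomials}

The examples of \cite{T} are real, so irreducibility has to be checked
after complexification. The following test is enough for them.

\begin{lemma}\label{test}
Let a family $g$ of linear operators preserve a finite-dimensional real
space of polynomials $\cP$ with $1\in\cP$. Suppose that

{\rm(i)} every nonzero element of $\cP+i\cP$ is sent to a nonzero
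constant by some product, possibly empty, of operators from $g$;

{\rm(ii)} the images of $1$ under all products of operators from $g$
span $\cP$.

\noindent
Then $\cP$ is absolutely irreducible, and every linear map $\cP\to\cP$
is the restriction of a real polynomial in the operators of $g$.
\end{lemma}

\begin{proof}
A nonzero invariant subspace of $\cP+i\cP$ contains $1$ by (i), and hence
contains $\cP$ by (ii). Apply Lemma \ref{key} to the algebra of
restrictions to $\cP$ of real polynomials in the operators of $g$.
\end{proof}

Condition (i) holds whenever $g$ contains the derivative in each
variable: choose a monomial of highest total degree in the given
polynomial, and apply the corresponding product of derivatives. In each
case below we list only the generators that are needed.

\subsection{Ordinary differential operators}
The algebra $sl_2(\R)$ acts in $\cP_n=\langle1,x,\dots,x^n\rangle$ and
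contains $\partial_x$ and $J^+=x^2\partial_x-nx$. Condition (ii) follows
from $J^+x^j=(j-n)x^{j+1}$.

\subsection{Finite-difference operators in one variable}
Let $q\neq0,\pm1$ be real and put $\{j\}=(1-q^j)/(1-q)$. The algebra
$sl_2(\R)_q$ acts in $\cP_n$ and contains the Jackson derivative $D$ and
$\tilde J^+=x^2D-\{n\}x$. Conditions (i) and (ii) follow from
\[
Dx^j=\{j\}x^{j-1},\qquad \tilde J^+x^j=-q^j\{n-j\}x^{j+1}.
\]

\subsection{One real and one Grassmann variable}
The superalgebra $osp(2,2)$ acts in $\cP_n+\theta\cP_{n-1}$ and contains
$\partial_x$, $\partial_\theta$, $J^++x\theta\partial_\theta$ and
$\theta\partial_x$. The third operator generates $\cP_n$ from $1$, and
the fourth maps $\cP_n$ onto $\theta\cP_{n-1}$.

\subsection{Several real variables}
Let $\cP_n^d$ be the space of polynomials of total degree at most $n$ in
$x_1,\dots,x_d$, and let $E=\sum_i x_i\partial_i$. The algebra
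$sl_{d+1}(\R)$ acts in $\cP^d_n$ and contains the operators
\begin{equation}\label{sl}
\partial_i,\qquad J_i^+=x_i(E-n),\qquad i=1,\dots,d .
\end{equation}
Condition (ii) follows from $J_i^+x^\alpha=(|\alpha|-n)\,x_ix^\alpha$.
For $sl_2(\R)\oplus sl_2(\R)$, which acts in
$\langle x^jy^k: 0\le j\le n,\ 0\le k\le m\rangle$, use Section 2.1 in
each variable.

\begin{theorem}\label{poly}
{\rm(i)} In each of the cases 2.1--2.4, every real linear operator
preserving the given space has the form \eqref{dec}.

{\rm(ii)} Let a real linear operator $T$ preserve an arbitrary subspace
$W\subset\cP_n^d$. Then $T$ is the sum of a polynomial in the operators
\eqref{sl} and an operator annihilating $W$.
\end{theorem}

\begin{proof}
For (i), Lemma \ref{test} gives a polynomial $Q$ that agrees with $T$ on
the space. For (ii), extend $T|_W$ to a linear map $\cP_n^d\to\cP_n^d$
and let $Q$ agree with the extension. In both cases put $B=T-Q$.
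\end{proof}

\noindent\emph{Comment 2.} The remaining example of \cite{T} is the
action of $gl_2(\R)\ltimes\R^{r+1}$ in
$\langle x^jy^k:j+rk\le n\rangle$. For $n\ge r$ it is reducible, since
the polynomials in $x$ alone form a proper invariant subspace. It
therefore lies outside the Main Theorem, as Finkel and Kamran \cite{FK}
pointed out. Part (ii) above applies to it, with the algebra $sl_3(\R)$.

\section{General considerations}

The ground field is not named in the statement of the Main Theorem in
\cite{T}. We treat both fields.

\begin{main}
Let $g$ be a Lie algebra of first-order differential operators that acts
irreducibly in a finite-dimensional space of functions $\cP$.

{\rm(i)} Over $\C$, every linear differential operator $T$ with
$T\cP\subset\cP$ is a sum $Q+B$, where $Q$ is a polynomial in the
generators of $g$ and $B$ is a linear differential operator annihilating
$\cP$.

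{\rm(ii)} Over $\R$ the same is true if $\cP$ is absolutely irreducible.

{\rm(iii)} Conversely, if $\cP\subset\R[x_1,\dots,x_d]$ and every such
$T$ has this form, then $\cP$ is absolutely irreducible.
\end{main}

\begin{proof}
(i), (ii). The restrictions to $\cP$ of the polynomials in the generators
form an algebra $\cA$ with unit, which has the same invariant subspaces
as $g$ (also after complexification). By Lemma \ref{key}, there is a
polynomial $Q$ with $Q|_\cP=T|_\cP$. Put $B=T-Q$.

(iii). Choose $n$ with $\cP\subset\cP_n^d$. The operator
$\Pi=\prod_{j=1}^n(1-E/j)$ sends each $f\in\cP_n^d$ to the constant
$f(0)$. Hence the differential operators
$x^\alpha\,\Pi\,\partial^\beta/\beta!$ with $|\alpha|,|\beta|\le n$ act
in $\cP_n^d$ as the matrix units of the monomial basis. Every linear map
$\cP\to\cP$ extends to $\cP_n^d$, so it is the restriction of a
differential operator. By hypothesis it then belongs to $\cA$. Thus
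$\cA+i\cA$ is the algebra of all linear maps of $\cP+i\cP$, which acts
irreducibly.
\end{proof}

\noindent\emph{Comment 3.} Part (iii) is not needed for \eqref{dec}. It
shows that the condition in (ii) cannot be weakened. With irreducibility
over $\R$ alone the theorem is false, and so is the real form of
Burnside's theorem quoted in \cite[Section 1]{T}. Indeed, let $g$ be
spanned by $L=x\partial_y-y\partial_x$ and let $\cP=\langle x,y\rangle$.
There is no invariant real line, since $L^2=-1$ on $\cP$. The operator
$T=x\partial_x$ preserves $\cP$, but $TLx=0$ and $LTx=-y$. So $T$ does
not agree on $\cP$ with any polynomial in $L$.

\smallskip
\noindent\emph{Comment 4.} Part (i) in turn implies Burnside's theorem,
which is the complex case of Lemma \ref{key}. The vector field
$L_a=\sum a_{ij}x_i\partial_j$ acts in $\langle x_1,\dots,x_N\rangle$ by
the matrix $a$, and $[L_a,L_b]=L_{[a,b]}$. Given an irreducible algebra
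$\cA$ with unit and any matrix $t$, apply (i) to $g=\{L_a:a\in\cA\}$ and
$T=L_t$. It gives $t\in\cA$.

\medskip
\noindent{\bf Concluding remarks.}

(I). The first stage of the proofs in \cite{HR,LR} passes to the range of
an element of $\cA$. It reaches a matrix of rank one in $\cA$, either by
minimizing the rank or by induction on the dimension. The second stage
shows that the transposed algebra is also transitive, obtains all
matrices of rank one by multiplying on both sides, and adds them up. The
proof through the density theorem \cite[Chapter XVII, \S3]{La} needs
instead Schur's lemma and the existence of invariant complements in a sum
of simple modules.

None of these steps occurs in Section 1. The second stage disappears
because we simplify an equation for $\cA$ rather than an element of
$\cA$, and the simplified equation is already absurd. The first stage is
replaced by the identity \eqref{step}, which uses only the fact that $b$
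commutes with polynomials in $b$. Two facts of linear algebra are taken
for granted: a proper subspace lies in a hyperplane, and a complex matrix
has an eigenvector.

(II). Several ingredients are classical. Linear relations among matrix
entries are the point of view of Burnside \cite{Bu} and of Frobenius and
Schur \cite{FS}. The substitution $a\mapsto ac$ in a relation is familiar
from the Dedekind--Artin proof of the independence of characters
\cite{Ar}. The last step is the known fact that a transitive space of
matrices satisfies no relation of rank one (see \cite{Az}). Finding an
eigenvector in $\C[b]p$ by factoring a polynomial is standard (see
\cite{Ax}). What we contribute is the step \eqref{step} as a means of
reducing the relation; we have not met it in earlier proofs. The fact
used in part (iii), that linear maps of spaces of polynomials come from
differential operators, is also known (cf.\ \cite[Section 3]{FK}).

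(III). The proof of (i) and (ii) uses neither the bracket nor the order
of the operators, so it applies unchanged to superalgebras and to matrix
or difference operators. The Main Theorem makes no assertion about the
degree of $Q$. The bounds for the degree in terms of the order of $T$,
stated in \cite{T} for particular algebras, are separate results that do
not follow directly from Burnside's theorem, and we do not treat them.
For $sl_2$, $sl_2\oplus sl_2$ and $sl_3$ they can be found in \cite{FK}.

\end{document}
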